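\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hf}{\mathbb{H}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tld}{\widetilde}
\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\mk}[1]{\xrightarrow{\,#1\,}}

\begin{document}

\title[Branching rules for $k$-Schur functions of types $B$ and $C$]{Abacus branching rules for the $k$-Schur functions of types $B$ and $C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

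\begin{abstract}
The $k$-Schur functions of types $C$ and $B$ represent the Schubert classes in the homology of the affine Grassmannians of $Sp_{2n}$ and $Spin_{2n+1}$. We give positive combinatorial rules that expand a type $C$ function of rank $n$ in those of rank $n+1$, a type $B$ function in the type $C$ functions of the same rank, and both in Schur $P$-functions. Each rule counts marked chains of abacus diagrams in the Bruhat order. The branching rule comes from an identity that relates an abacus to the one obtained by inserting a pair of runners.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be a simply connected simple group with Weyl group $W$ and affine Weyl group $\tld W$. The quotient $\tld W/W$ indexes the Schubert basis in the homology of the affine Grassmannian of $G$. In type $\tld A$, Lam \cite{Lam08} identified this basis with the $k$-Schur functions. A central problem about these functions was to describe their branching, that is, the expansion of a $k$-Schur function in $(k+1)$-Schur functions and ultimately in Schur functions. Lam, Lapointe, Morse and Shimozono solved it using the poset of $k$-shapes \cite{LLMS13}. Blasiak, Morse, Pun and Summers \cite{BMPS} found a simpler rule, valid also for the graded functions, in terms of the strong tableaux of \cite{LLMS10}.

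Lam, Schilling and Shimozono \cite{LSS} constructed the corresponding symmetric functions $P^{(n)}_w$ for $Sp_{2n}$, and Pon \cite{Pon} constructed those for $Spin_{2n+1}$, which we write $G^{(n)}_w$. The branching of $P^{(n)}_w$ is one of the problems proposed in \cite[\S1.9]{LSS}. Both families are known to be Schur $P$-positive for geometric reasons \cite{Lam11,Pon}, but we know of no combinatorial interpretation of the coefficients. Our goal is to supply one, using the abacus diagrams that Hanusa and Jones \cite{HJ} introduced for $\tld C_n/C_n$ and $\tld B_n/B_n$.

Each arrow in the following diagram stands for a positive expansion, for which we give an explicit rule.
\[
\boxed{G^{(n)}}\ \xrightarrow{\ \text{Thm.~\ref{t:B}}\ }\ \boxed{P^{(n)}}\ \xrightarrow{\ \text{Thm.~\ref{t:branch}}\ }\ \boxed{P^{(n+1)}}\ \longrightarrow\cdots\longrightarrow\ \boxed{\text{Schur $P$}}
\]
The rules count \emph{strong strips}. These are descending saturated chains of abaci in which each step is marked by one of the beads that it removes, and the marks increase. To expand $P^{(n)}_S$, we insert into the abacus $S$ a mirrored pair of runners, one of which carries a bead later than all the others. We then count the strong strips that begin at the new abacus and return to the length of $S$. Corollary~\ref{c:schurP} gives the Schur $P$-expansion directly. To expand $G^{(n)}_S$, we count strong strips with positive marks, weighted by powers of $2$. We believe that the positivity of this last expansion is also new. We do not obtain a rule in type $\tld D$.

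Several ideas come from earlier work. The plan of combining a ``shift invariance'' identity with a Pieri rule is that of \cite{BMPS}, although our proofs do not use Catalan functions. Deleting the runner of the last bead is an operation of Berg, Jones and Vazirani \cite{BJV}, extended to type $\tld C$ in \cite{BNPSY}. For finite flag varieties, Bergeron and Sottile related Levi embeddings to Pieri rules \cite{BS98}, and proved the type $C$ Pieri rule in terms of labeled chains \cite{BS02}. We need the affine analogue of that rule, and we prove it as Theorem~\ref{t:pieri}. A rule of this kind was requested in \cite[\S1.9]{LSS}. A conjectural tableau model, which we understand to be due to S.~J.~Lee, is studied by Fang and Gao \cite{FG}. We work throughout in the nil-Hecke model of equivariant homology, as in Ikeda, Iwao and Shimozono \cite{IIS}.

Sections~\ref{s:abacus} and~\ref{s:classes} recall abaci and Schubert classes, and Section~\ref{s:strong} introduces strong strips. We prove the branching rule in Section~\ref{s:runners} and treat type $B$ in Section~\ref{s:B}. The one longer argument, a commutation relation, is deferred to Section~\ref{s:proofs}. Section~\ref{s:future} lists some open questions.

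\section{Abacus diagrams}\label{s:abacus}

\subsection{Definitions}

Fix $n\ge1$, and let $N=2n$ and $\Hf=\Z+\frac12$. The group $\tld C_n$ consists of the bijections $w:\Hf\to\Hf$ with
\[ w(j+N)=w(j)+N \qquad\text{and}\qquad w(-j)=-w(j). \]
These are the mirrored $\Z$-permutations of \cite{HJ}, after we delete the multiples of $2n+1$ and relabel the remaining integers in order. For $0\le i\le n$, the generator $s_i$ exchanges $j$ and $j+1$ whenever $j+\frac12\equiv\pm i \pmod N$. The finite Weyl group is $C_n=\ab{s_1,\dots,s_n}$.

\begin{definition}
An {\bf abacus} of rank $n$ is a subset $S\subset\Hf$ that is bounded above, satisfies $S-N\subset S$, and contains exactly one of $j$ and $-j$ for every $j$. The elements of $S$ are {\bf beads}, the other elements of $\Hf$ are {\bf gaps}, and the classes modulo $N$ are {\bf runners}.
\end{definition}

Up to relabeling, these are the balanced flush abaci of \cite[\S3]{HJ}. The map $w\mapsto w(\Hf_{<0})$ is a bijection from the minimal length coset representatives of $\tld C_n/C_n$ to abaci. We write $w_S$ for the representative of $S$, and transfer the length $\ell$ and the Bruhat order to abaci. The abacus of the identity is denoted $\varnothing$.

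An abacus is determined by its positive beads $j_1>j_2>\cdots$, and in examples we write it as $\ab{2j_1,2j_2,\dots}$. These odd numbers are the diagonal hook lengths of the corresponding symmetric $(2n)$-core.

A generator $s$ either {\bf raises} $S$, meaning $sS>S$, or {\bf lowers} it, or fixes it.

\begin{lemma}\label{l:lift}
Let $s$ be a generator.
\begin{itemize}
\item[(a)] Suppose that $s$ exchanges $j$ and $j+1$. If $j\in S$ and $j+1\notin S$, then $s$ raises $S$. If $j\notin S$ and $j+1\in S$, then $s$ lowers $S$.
\item[(b)] If $T\lessdot S$, and $s$ raises $T$ but does not raise $S$, then $T=sS$.
\item[(c)] If $s$ raises $S$, then the abaci covered by $sS$ are $S$ itself and the abaci $sT$, where $T\lessdot S$ and $s$ raises $T$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $sw<w$ exactly when $w^{-1}(j)>w^{-1}(j+1)$, and $j\in S$ exactly when $w_S^{-1}(j)<0$. This gives (a). Parts (b) and (c) are the lifting property for the graded poset $\tld C_n/C_n$; see \cite[\S\S2.2, 2.5]{BB}.
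\end{proof}

\subsection{Marked covers}

If $T\lessdot S$, then $w_T=tw_S$ for a unique reflection $t$.

\begin{definition}
A {\bf marked cover} $S\mk{j}T$ is a cover $T\lessdot S$ together with a {\bf mark} $j\in S\setminus T$. It is {\bf central} if $t(j)=-j$.
\end{definition}

For a mark $j$ we have $w_S^{-1}(j)<0<w_S^{-1}(t(j))$. Since $tw_S<w_S$, this forces $t(j)<j$. Hence a cover moves beads to earlier positions, and
\begin{equation}\label{e:max}
T\le S \quad\Longrightarrow\quad \max T\le\max S.
\end{equation}

\begin{example}
Table~\ref{t:covers} lists the marked covers of rank $2$ that are used below.
\end{example}

\begin{table}[h]
\begin{tabular}{|l|l|l|}
\hline
$S$ & \multicolumn{2}{l|}{Each $T\lessdot S$, followed by its doubled marks}\\ \hline
$\ab{11,9,3,1}$ & $\ab{11,7,3}$: $-7,1,9$ & \\
$\ab{11,7,3}$ & $\ab{9,5,1}$: $-9,-5,-1,3,7,11$ & $\ab{11,3,1}$: $-1,7$\\
$\ab{9,5,1}$ & $\ab{9,3,1}$: $-3,5$ & $\ab{7,5}$: $-7,1,9$\\
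$\ab{11,3,1}$ & $\ab{9,3,1}$: $-9,11$ & $\ab{11,3}$: $1$\\
$\ab{9,3,1}$ & $\ab{7,3}$: $-7,1,9$ & $\ab{9,1}$: $3$\\
$\ab{7,5}$ & $\ab{7,3}$: $-3,5$ & \\
$\ab{11,3}$ & $\ab{7,3}$: $-7,11$ & $\ab{9,1}$: $-9,-1,3,11$\\
$\ab{7,3}$ & $\ab{5,1}$: $-5,-1,3,7$ & $\ab{7}$: $3$\\
$\ab{9,1}$ & $\ab{5,1}$: $-5,9$ & $\ab{7}$: $-7,1,9$\\
$\ab{5,1}$ & $\ab{5}$: $1$ & $\ab{3,1}$: $-3,5$\\
$\ab{7}$ & $\ab{5}$: $-5,7$ & \\ \hline
\end{tabular}
\medskip
\caption{Marked covers in $\tld C_2/C_2$}\label{t:covers}
\end{table}

\section{Schubert classes}\label{s:classes}

\subsection{Definitions}

Let $R$ be the polynomial ring over $\mathbb Q$ in $y_{1/2},\dots,y_{n-1/2}$, and define $y_j$ for all $j\in\Hf$ by $y_{-j}=-y_j$ and $y_{j+N}=y_j$. Let $K$ be the fraction field of $R$, and let $\m\subset R$ be the ideal generated by the $y_j$. Let $\V$ be the $K$-vector space with a basis $\{p_S\}$ indexed by abaci. The group $\tld C_n$ acts by $w(y_j)=y_{w(j)}$ and $w(fp_S)=w(f)p_{wS}$. On both $K$ and $\V$, set
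\[ \partial_i=\frac{s_i-1}{\alpha_i},\qquad \alpha_i=y_{j+1}-y_j, \]
where $j,j+1$ is any pair exchanged by $s_i$. For $f\in K$ and $m\in\V$ we have
\begin{equation}\label{e:leibniz}
\partial_i(fm)=s_i(f)\,\partial_i m+\partial_i(f)\,m.
\end{equation}

\begin{definition}
If $w_S=s_{i_1}\cdots s_{i_\ell}$ is reduced, the {\bf Schubert class} of $S$ is $[S]=\partial_{i_1}\cdots\partial_{i_\ell}\,p_\varnothing$.
\end{definition}

The following facts are standard \cite{KK,LS10}. The class $[S]$ does not depend on the reduced word. It is a combination of the $p_T$ with $T\le S$, and the Schubert classes form a basis of $\V$. We have $\partial_i[S]=[s_iS]$ if $s_i$ raises $S$, and $\partial_i[S]=0$ otherwise. The $R$-span $\M$ of the Schubert classes is the torus-equivariant homology of the affine Grassmannian of $Sp_{2n}$, and $\M/\m\M$ is its ordinary homology.

\subsection{Symmetric functions}

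A function $g$ on abaci acts on $\V$ by $g\cap p_S=g(S)p_S$. The Chern classes $c_r$ of the tautological bundle are the functions defined by
\begin{equation}\label{e:chern}
c(u)(S)=\sum_{r\ge0}c_r(S)u^r=\prod_{j\in S,\ j>0}\frac{1+uy_j}{1-uy_j}.
\end{equation}
They preserve $\M$, as Theorem~\ref{t:pieri} will show again. Let $\int:\V\to K$ be the linear map with $\int p_S=1$. It commutes with every $\partial_i$, so $\int[S]=0$ for $S\ne\varnothing$. For $m\in\M$, define the symmetric function
\[ F(m)=\Bigl(\int c(x_1)c(x_2)\cdots\cap m\Bigr)\Big|_{y=0}. \]
It depends only on the class of $m$ modulo $\m\M$.

\begin{definition}
The {\bf type $C$ $k$-Schur function} of $S$ is $P^{(n)}_S=F([S])$.
\end{definition}

Before we set $y=0$, this is the function defined in \cite[\S1.1]{IIS}. As stated there, its specialization is the function $P^{(n)}_{w_S}$ of \cite{LSS}. It is homogeneous of degree $\ell(S)$. If $\ell(S)\le2n$, then the bounded partition of $S$ is the strict partition $\mu(S)$ with parts $j+\frac12$, for $j$ a positive bead, and by \cite[Theorem 1.2]{IIS} we obtain a Schur $P$-function:
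\begin{equation}\label{e:stable}
P^{(n)}_S=P_{\mu(S)}\qquad\text{if }\ell(S)\le 2n.
\end{equation}

For a symmetric function $f$, let $h_r^\perp f$ be the coefficient of $x_0^r$ in $f(x_0,x_1,x_2,\dots)$. The definition of $F$ gives
\begin{equation}\label{e:perp}
F(c_r\cap m)=h_r^\perp F(m).
\end{equation}

\section{Strong tableaux}\label{s:strong}

\subsection{Definitions}

\begin{definition}
A {\bf strong strip} of size $r$ from $S$ to $T$ is a chain of marked covers
\[ S=S_0\mk{j_1}S_1\mk{j_2}\cdots\mk{j_r}S_r=T\qquad\text{with } j_1<j_2<\cdots<j_r. \]
A {\bf strong tableau} of weight $(r_1,r_2,\dots)$ is a concatenation of strong strips of sizes $r_1,r_2,\dots$.
\end{definition}

We use two weightings $\omega$ of the marked covers. In the {\bf plain} weighting, every marked cover has weight $1$. In the {\bf orthogonal} weighting, the central ones have weight $\frac12$ and all others have weight $1$. For $j\in\Hf$, define $K$-linear operators on $\V$ by
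\[
N_j[S]=\sum_{S\mk{j}T}\omega(S\mk{j}T)\,[T],\qquad
n_j[S]=\begin{cases}[S]&\text{if } j\in S,\\ 0&\text{if }j\notin S,\end{cases}
\]
and $X_j=N_j+y_jn_j$. For $q\in\Z$, set
\[ E_q(u)=\cdots(1+uX_{q+5/2})(1+uX_{q+3/2})(1+uX_{q+1/2}). \]
By \eqref{e:max}, only finitely many factors act nontrivially on a given vector. Modulo $\m\M$, the coefficient of $u^r$ in $E_q(u)[S]$ is the weighted sum over the strong strips of size $r$ from $S$ whose marks all exceed $q$.

\begin{proposition}\label{p:commute}
Suppose that $q\not\equiv\pm i\pmod N$. For the orthogonal weighting, suppose also that $q\ge0$. Then $E_q(u)$ commutes with $\partial_i$.
\end{proposition}

We prove this in Section~\ref{s:proofs}.

\subsection{Multiplication by Chern classes}

\begin{theorem}\label{t:pieri}
Use the plain weighting. For every integer $J>\max S$,
\begin{equation}\label{e:pieri}
E_{-J}(u)[S]=\prod_{-J<j<0}(1+uy_j)\cdot c(u)\cap[S].
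\end{equation}
Consequently, $c_r\cap[S]\equiv\sum[T]$ modulo $\m\M$, and
\begin{equation}\label{e:dualpieri}
h_r^\perp P^{(n)}_S=\sum P^{(n)}_T,
\end{equation}
where both sums run over the strong strips of size $r$ from $S$, and $T$ is the end of the strip.
\end{theorem}
\begin{proof}
Every $T\le S$ contains all $j<-J$, by \eqref{e:max} and the symmetry of an abacus. So no such $j$ is a mark, and the right side of \eqref{e:pieri} equals $g_J\cap[S]$, where
\[ g_J(T)=\prod_{j\in T,\ j>-J}(1+uy_j). \]
Replacing $J$ by $J+1$ multiplies both sides of \eqref{e:pieri} by $1+uy_{-J-1/2}$. It therefore suffices to prove the identity for one value of $J$.

It is clear for $S=\varnothing$. Otherwise write $[S]=\partial_i[S']$ with $S'=s_iS<S$, and choose a large $J\not\equiv\pm i \pmod N$. Then $s_i$ preserves $\Hf_{>-J}$, so $g_J(s_iT)=s_i(g_J(T))$ and the action of $g_J$ commutes with $\partial_i$. So does $E_{-J}(u)$, by Proposition~\ref{p:commute}. Hence \eqref{e:pieri} follows by induction on length. The remaining statements follow by reducing modulo $\m\M$ and applying \eqref{e:perp}.
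\end{proof}

Iterating \eqref{e:dualpieri} shows that the coefficient of $x_1^{r_1}x_2^{r_2}\cdots$ in $P^{(n)}_S$ is the number of strong tableaux of weight $(r_1,r_2,\dots)$ from $S$ to $\varnothing$.

\section{Inserting runners}\label{s:runners}

\subsection{Definitions}

In this section we compare ranks $n$ and $n+1$. Let $N'=N+2$, and let primes indicate the rings and modules of rank $n+1$. For $j\in\Hf$, let
\[ \phi_j:\Hf\longrightarrow\Hf\setminus(\pm j+N'\Z) \]
be the unique increasing bijection with $\phi_j(-k)=-\phi_j(k)$. It satisfies $\phi_j(k+N)=\phi_j(k)+N'$.

\begin{definition}
For an abacus $S$ of rank $n$, define an abacus of rank $n+1$ by
\[ S^j=\phi_j(S)\ \cup\ \{j,\,j-N',\,j-2N',\dots\}\ \cup\ \{-j-N',\,-j-2N',\dots\}. \]
We say that $j$ is {\bf admissible} for $S$ if $j=\max S^j$.
\end{definition}

Thus $S^j$ is $S$ with a mirrored pair of runners inserted, one of which ends at $j$. All large $j$ are admissible. For admissible $j$, the first row of the core of $S^j$ has length $j+\frac12$.

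We also write $\phi_j$ for the field embedding $K\to K'$ with $y_k\mapsto y_{\phi_j(k)}$, and we define
\[ \iota_j:\V\to\V',\qquad \iota_j(fp_S)=\phi_j(f)\,p_{S^j}. \]

\begin{lemma}\label{l:slide}
Let $s$ be the generator of $\tld C_{n+1}$ that exchanges $j$ and $j+1$. Then $S^{j+1}=sS^j$ and $\iota_{j+1}=s\,\iota_j$. If $j$ is admissible for $S$, then so is $j+1$, and $s$ raises $S^j$.
\end{lemma}
\begin{proof}
Each pair exchanged by $s$ contains an element of $\pm j+N'\Z$, so $s\phi_j$ is increasing. It is odd and has the same image as $\phi_{j+1}$, so $s\phi_j=\phi_{j+1}$. This gives the first two claims. If $j$ is admissible, then $j\in S^j$ and $j+1\notin S^j$, so $s$ raises $S^j$. Finally, $s$ preserves $\Hf_{\le j+1}$, so $\max sS^j=j+1$.
\end{proof}

For an abacus $T$ of rank $n+1$ with $\max T\le j$, define
\[ e_j(T)=\prod_{k\le j,\ k\notin T}(y_j-y_k). \]
By \eqref{e:max}, the vector $e_j\cap[S^j]$ is defined whenever $j$ is admissible.

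\subsection{Shift invariance}

\begin{theorem}\label{t:shift}
If $j$ is admissible for $S$, then $\iota_j[S]=e_j\cap[S^j]$. Consequently, with $r=j+\frac12$,
\begin{equation}\label{e:shift}
P^{(n)}_S=h_r^\perp\,P^{(n+1)}_{S^j}.
\end{equation}
\end{theorem}
\begin{proof}
We first show that the truth of $\iota_j[S]=e_j\cap[S^j]$ does not depend on the admissible $j$. Let $s$ be as in Lemma~\ref{l:slide}, and let $\alpha=y_{j+1}-y_j$. Then
\[ [S^{j+1}]=\alpha^{-1}\bigl(s[S^j]-[S^j]\bigr). \]
Let $T\le S^j$. Since $j+1$ is a gap of $T$, we have $e_{j+1}(T)=0$. Since $s$ preserves $\Hf_{\le j+1}$, we also have
\[ e_{j+1}(sT)=s\Bigl(\prod_{k\le j+1,\ k\notin T}(y_j-y_k)\Bigr)=\alpha\, s\bigl(e_j(T)\bigr). \]
Therefore $e_{j+1}\cap[S^{j+1}]=s\bigl(e_j\cap[S^j]\bigr)$. As $\iota_{j+1}[S]=s\,\iota_j[S]$ and $s$ is invertible, the identity holds for $j$ if and only if it holds for $j+1$.

Now we use induction on $\ell(S)$. For $S=\varnothing$, take $j=-\frac12$. Then $S^j=\varnothing$ and $e_j(\varnothing)=1$, so the identity holds. Next suppose that it holds for $S$, and that $s_i$ raises $S$. Choose $j$ admissible for both $S$ and $s_iS$, with
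\[ j\equiv n+\tfrac12 \pmod{N'}\ \text{ if } i<n,\qquad j\equiv\tfrac12\pmod{N'}\ \text{ if } i=n. \]
With this choice, no new runner is inserted between two entries that $s_i$ exchanges. So $\phi_js_i=s'\phi_j$ for a generator $s'$ of $\tld C_{n+1}$ that fixes the new runners pointwise. If $\partial'$ is its divided difference, then $\iota_j\partial_i=\partial'\iota_j$. By Lemma~\ref{l:lift}(a), $s'$ raises $S^j$, and $s'S^j=(s_iS)^j$. Moreover $s'$ fixes $j$ and preserves $\Hf_{\le j}$, so the action of $e_j$ commutes with $\partial'$. Hence
\[ \iota_j[s_iS]=\partial'\iota_j[S]=\partial'\bigl(e_j\cap[S^j]\bigr)=e_j\cap[(s_iS)^j], \]
which completes the induction.

It remains to apply $F$. An abacus $T$ with $\max T\le j$ has exactly $r$ gaps $k\le j$. Its negative gaps are the negatives of its positive beads, so
\[ \prod_{k\le j,\ k\notin T}(1-uy_k)=c(u)(T)\prod_{0<k\le j}(1-uy_k). \]
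It follows that $e_j=c_r+\sum_{i<r}f_ic_i$ on such abaci, with coefficients $f_i\in\m'$ that do not depend on $T$. By \eqref{e:perp},
\[ F(e_j\cap[S^j])=h_r^\perp P^{(n+1)}_{S^j}. \]
On the other hand, \eqref{e:chern} gives $c(u)(T^j)=\gamma(u)\,\phi_j(c(u)(T))$ for every abacus $T$ of rank $n$. Here $\gamma(u)$ is the contribution of the two new runners. It is independent of $T$ and equals $1$ at $y=0$. Hence $F(\iota_j[S])=F([S])=P^{(n)}_S$.
\end{proof}

\subsection{The branching rule}

Combining \eqref{e:shift} with \eqref{e:dualpieri} in rank $n+1$ proves our main result.

\begin{theorem}\label{t:branch}
Let $S$ be an abacus of rank $n$, and let $j$ be admissible for $S$. Then
\[ P^{(n)}_S=\sum_T b_{S,T}\,P^{(n+1)}_T, \]
where $b_{S,T}$ is the number of strong strips of size $j+\frac12$ from $S^j$ to $T$.
\end{theorem}

Equivalently, the $b_{S,T}$ are the matrix entries, in the Schubert bases, of the map on homology induced by $Sp_{2n}\subset Sp_{2n+2}$.

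\begin{corollary}\label{c:schurP}
Choose $m\ge0$ with $2(n+m)\ge\ell(S)$. Let $S_0=S$, and for $1\le k\le m$ let $S_k=(S_{k-1})^{j_k}$ with $j_k$ admissible for $S_{k-1}$. Then
\[ P^{(n)}_S=\sum P_{\mu(T)}, \]
where the sum runs over the strong tableaux of rank $n+m$ and weight $(j_1+\frac12,\dots,j_m+\frac12)$ that begin at $S_m$, and $T$ is the end of the tableau.
\end{corollary}
\begin{proof}
Apply \eqref{e:shift} $m$ times, and then apply \eqref{e:dualpieri} $m$ times in rank $n+m$. The order is immaterial because the operators $h_r^\perp$ commute. Every $T$ that occurs has length $\ell(S)$, so \eqref{e:stable} applies to it.
\end{proof}

\begin{example}
Let $n=1$ and $S=\ab{5,1}$, whose core is $(3,2,1)$. The entry $j=\frac{11}2$ is admissible, and $S^j=\ab{11,9,3,1}$ has core $(6,6,4,4,2,2)$. From Table~\ref{t:covers}, there are two strong strips of size $6$ from $S^j$. With doubled marks, both begin
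\[ \ab{11,9,3,1}\mk{-7}\ab{11,7,3}\mk{-5}\ab{9,5,1}\mk{-3}\ab{9,3,1}\mk{1}\ab{7,3}, \]
and they end
\[ \ab{7,3}\mk{3}\ab{7}\mk{7}\ab{5}\qquad\text{and}\qquad\ab{7,3}\mk{3}\ab{5,1}\mk{5}\ab{3,1}. \]
Hence $P^{(1)}_S=P_3+P_{21}$, in agreement with $P^{(1)}_S=P_1^3$.
\end{example}

\section{Even abaci and type $B$}\label{s:B}

\subsection{Definitions}

Let $n\ge2$. For an abacus $S$, let $a(S)$ be the number of positive beads, and let $a'(S)$ be the number of beads greater than $n$. These are the numbers of letters $s_0$ and $s_n$, respectively, in any reduced word for $w_S$. Indeed, when $s_0$ raises an abacus it moves a bead from $-\frac12$ to $\frac12$, and when $s_n$ raises an abacus it moves a bead from $n-\frac12$ to $n+\frac12$. No other generator changes the corresponding count.

The group $\tld B_n$ is generated by $s_0^D=s_0s_1s_0$ and $s_1,\dots,s_n$. By \cite[\S\S2--3]{HJ}, the minimal length coset representatives of $\tld B_n/B_n$ are the elements $w_S$ for which $S$ is {\bf even}, meaning that $a(S)$ is even. The divided differences for the simple roots of the untwisted affine root system of $Spin_{2n+1}$ are
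\[ \partial_0^B=s_0\partial_1s_0,\qquad \partial_i^B=\partial_i\ \ (0<i<n),\qquad \partial_n^B=2\partial_n. \]
The type $B$ Schubert class $[S]^B$ is obtained by applying these operators to $p_\varnothing$ along a reduced word for $w_S$ in $\tld B_n$. It lies in $\M$, because $s_0=1+\alpha_0\partial_0$.

\begin{definition}
The {\bf type $B$ $k$-Schur function} of an even abacus $S$ is $G^{(n)}_S=F([S]^B)$.
\end{definition}

We check in Remark~\ref{r:pon} that these are the functions of \cite{Pon}.

\subsection{Expansion in type $C$}

\begin{theorem}\label{t:B}
Let $S$ be an even abacus. Then
\[ G^{(n)}_S=2^{a'(S)}\sum 2^{\,a(S)-z}\,P^{(n)}_T. \]
The sum runs over the strong strips of size $a(S)$ from $S$ in which all marks are positive, $T$ is the end of the strip, and $z$ is the number of central marked covers in it.
\end{theorem}
\begin{proof}
Use the orthogonal weighting, and for now allow abaci of either parity. By Proposition~\ref{p:commute}, $E_0(u)$ commutes with $\partial_1,\dots,\partial_n$. Also $E_1(u)$ commutes with $\partial_0$, and hence with $s_0$.

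Suppose that $s_0$ raises $U$. Then $\frac12\notin U$, so $X_{1/2}[U]=0$ and $E_0(u)[U]=E_1(u)[U]$. If $s_0U\mk{1/2}T$, then $-\frac12\in T$, so $s_0$ raises $T$. By Lemma~\ref{l:lift}(b) we get $T=U$, and this marked cover is central. Since $\alpha_0=2y_{1/2}$,
\[ X_{1/2}[s_0U]=\tfrac12[U]+y_{1/2}[s_0U]=\tfrac12(1+\alpha_0\partial_0)[U]=\tfrac12s_0[U]. \]
Therefore
\[ E_0(u)[s_0U]=E_1(u)\bigl(\partial_0+\tfrac u2s_0\bigr)[U]=\bigl(\partial_0+\tfrac u2s_0\bigr)E_0(u)[U]. \]

Fix a reduced word for $w_S$ in $\tld C_n$. Since $E_0(u)p_\varnothing=p_\varnothing$, induction shows that $E_0(u)[S]$ is obtained from $p_\varnothing$ by applying $\partial_0+\frac u2s_0$ for each letter $s_0$, and $\partial_i$ for each other letter $s_i$. So the coefficient of $u^{a(S)}$ in $E_0(u)[S]$ is $2^{-a(S)}Y_S$, where $Y_S$ is obtained in the same way by applying $s_0$ for each letter $s_0$.

Now let $S$ be even, and move all letters $s_0$ to the right end of the word, where they cancel. This replaces some letters $s_1$ by $s_0^D$ and leaves the other letters unchanged. We obtain a word for $w_S$ in the generators of $\tld B_n$. Its sequence of reflections is a subsequence of that of the original word, so it has no repetitions, and the new word is reduced. The same rearrangement of operators gives $[S]^B=2^{a'(S)}Y_S$. Hence $[S]^B$ is $2^{a(S)+a'(S)}$ times the coefficient of $u^{a(S)}$ in $E_0(u)[S]$. Reduce modulo $\m\M$ and apply $F$.
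\end{proof}

Together with Corollary~\ref{c:schurP}, this gives a positive rule for the Schur $P$-expansion of every $G^{(n)}_S$.

\begin{remark}\label{r:pon}
The Pontryagin product of two basis vectors $p_S$ adds the corresponding root lattice points \cite{LS10}, and $c(u)$ is multiplicative for this addition. So $F$ is a ring homomorphism on the homology in type $B$. By \cite{Pon}, that ring is generated by the classes of certain elements $\rho_1,\dots,\rho_{2n-1}$, and Pon's isomorphism sends them to $Q_i$ for $i<n$ and to $2Q_i$ for $i\ge n$. The abacus of $\rho_i$ is $s_0\ab{2i+1}$. We have $Y_{s_0\ab{2i+1}}=s_0Y_{\ab{2i+1}}$, and $s_0$ acts trivially on $\M/\m\M$. The only marked cover from $\ab{2i+1}$ with a positive mark ends at $\ab{2i-1}$ and is not central. Hence $F(Y_{s_0\ab{2i+1}})=2P_i=Q_i$. As $a'$ equals $0$ for $i<n$ and $1$ for $i\ge n$, the map $F$ agrees with Pon's isomorphism.
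\end{remark}

\begin{example}
Let $n=2$ and $S=\ab{7,3}$, so that $a(S)=2$ and $a'(S)=1$. By Table~\ref{t:covers}, the strips in Theorem~\ref{t:B} are
\[ \ab{7,3}\mk{3}\ab{7}\mk{7}\ab{5}\qquad\text{and}\qquad\ab{7,3}\mk{3}\ab{5,1}\mk{5}\ab{3,1}. \]
Only the first step of the first strip is central, so $G^{(2)}_S=4P_3+8P_{21}$. As a check, $Spin_5\cong Sp_4$, so the two Schubert classes of degree $3$ must add up to the cube of the class of degree $1$. The other class of degree $3$ is $2Q_3=4P_3$, and indeed $Q_1^3=8P_3+8P_{21}$.
\end{example}

\section{Proofs}\label{s:proofs}

\subsection{Covers}

We regard $\tld C_n$ as a subgroup of the affine symmetric group $\tld S_N$ acting on $\Hf$. Write $(k,j)$ for the reflection of $\tld S_N$ that exchanges $k$ and $j$. A reflection $t\in\tld C_n$ is either one such transposition, or the product of two transpositions with disjoint supports that are mirror images of each other. In both cases, $|t(x)-x|$ is the same for all $x$ moved by $t$.

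\begin{lemma}\label{l:rect}
Let $S\mk{j}T$ be a marked cover with reflection $t$, and let $k=t(j)$. If $t=t_1t_2$ is a product of two transpositions, then $w_S\gtrdot t_1w_S\gtrdot w_T$ in $\tld S_N$, for either order of the factors. If $t$ is a single transposition, then $w_S\gtrdot w_T$ in $\tld S_N$.

Moreover, let $p$ be either $w_S^{-1}$ or $w_T^{-1}$. Then there is no $x$ with $k<x<j$ for which $p(x)$ lies strictly between $p(k)$ and $p(j)$.
\end{lemma}
\begin{proof}
The generators $s_0$ and $s_n$ have length $1$ in $\tld S_N$, the others have length $2$, and reduced words in $\tld C_n$ expand to reduced words in $\tld S_N$. A reduced word for $w_T$ is obtained by deleting from a reduced word for $w_S$ one letter, which is conjugate to $t$. So the length in $\tld S_N$ drops by the number of transpositions in $t$. These transpositions have disjoint supports and each removes an inversion, so each lowers the length, in either order. This proves the first part.

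In particular, $(k,j)w_S\lessdot w_S$ and $w_T\lessdot(k,j)w_T$ in $\tld S_N$. The last statement is the usual condition satisfied by covers in $\tld S_N$; see \cite{LLMS10} or \cite[\S8.3]{BB}.
\end{proof}

\begin{lemma}\label{l:adjacent}
No cover has both $j$ and $j+1$ as marks.
\end{lemma}
\begin{proof}
Suppose that $T\lessdot S$ does, and let $p=w_S^{-1}$ and $k=t(j)$. Then $t(j+1)=k+1$, because $t$ moves $j$ and $j+1$ down by the same amount. Both $k$ and $k+1$ are gaps of $S$, so $k+1<j$ and
\[ p(j),\,p(j+1)<0<p(k),\,p(k+1). \]
Apply Lemma~\ref{l:rect} to the mark $j+1$, with $x=j$ and the permutation $w_T^{-1}=pt$. It says that $p(k)$ does not lie between $p(j+1)$ and $p(k+1)$, so $p(k)>p(k+1)$. But then $x=k+1$ satisfies $k<x<j$ and $p(j)<p(x)<p(k)$. This contradicts Lemma~\ref{l:rect} for the mark $j$.
\end{proof}

\begin{lemma}\label{l:twostep}
Let $s$ be the generator that exchanges $j$ and $j+1$. If $S\mk{j+1}T\mk{j}U$ and $T\ne sS$, then $s$ lowers $U$.
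\end{lemma}
\begin{proof}
Let $t$ and $t'$ be the reflections of the two covers. Set $k=t(j+1)$, $k'=t'(j)$ and $p=w_T^{-1}$. Since $t\ne s$, we have $k<j$. Also $k'<j$, and
\[ p(k),\,p(j)<0<p(k'),\,p(j+1). \]
We use Lemma~\ref{l:rect} three times. For the first cover, $x=j$ gives $p(j)<p(k)$. If $k'<k$, then $x=k$ would violate the condition for the second cover, so $k<k'$. For the first cover again, $x=k'$ now gives $p(k')>p(j+1)$.

Since $k'<j+1$, this inequality shows that $k'\not\equiv j+1\pmod N$. So $v=(k',j)w_T$ satisfies
\[ v^{-1}(j)=p(k')>p(j+1)=v^{-1}(j+1), \]
and $\sigma=(j,j+1)$ is a left descent of $v$ in $\tld S_N$. By Lemma~\ref{l:rect}, either $w_U=v$, or $w_U=t_2v\lessdot v$, where $t_2$ is the other factor of $t'$. In the second case $t_2\ne\sigma$, because $t'(j)\ne j+1$. By the lifting property in $\tld S_N$, $\sigma$ is then also a left descent of $w_U$. In both cases $w_U^{-1}(j)>w_U^{-1}(j+1)$, so $s$ lowers $U$.
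\end{proof}

\subsection{The commutation relation}

\begin{proof}[Proof of Proposition~\ref{p:commute}]
Write $s=s_i$ and $\partial=\partial_i$. The set $\Hf_{>q}$ is a union of fixed points $k$ of $s$ and of pairs $j,j+1$ exchanged by $s$. So it suffices to show that $\partial$ commutes with each of
\[ X_k,\qquad X_j+X_{j+1},\qquad X_{j+1}X_j. \]
These operators are $K$-linear, so by \eqref{e:leibniz} it is enough to check this on the Schubert classes. Let $d$ be the $K$-linear operator with $d[S]=\partial[S]$ for all $S$.

Under the correspondence of Lemma~\ref{l:lift}(c), a marked cover $S\mk{x}T$ with reflection $t$ becomes $sS\mk{s(x)}sT$ with reflection $sts$. This preserves centrality, and hence weight. Also, a marked cover $sS\mk{x}S$ with $x>q$ has weight $1$. Indeed, it can be central only if $s=s_0$ and $x=\frac12$, and our hypotheses exclude this in the orthogonal case.

\medskip
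{\bf Fixed points.} If $s(k)=k$, then $k$ is never a mark of a cover $S\lessdot sS$. Parts (b) and (c) of Lemma~\ref{l:lift} give $N_kd=dN_k$. Also $n_kd=dn_k$ and $s(y_k)=y_k$. So $X_k$ commutes with $\partial$.

\medskip
{\bf Relations for a pair.} Set $A=N_j$, $B=N_{j+1}$, $a=n_j$ and $b=n_{j+1}$. From the definitions,
\[ da=bd,\qquad db=ad,\qquad aA=bB=0,\qquad Aa=A. \]
Lemma~\ref{l:lift} gives
\begin{equation}\label{e:R1}
Bd-dA=a(1-b),\qquad dB-Ad=b(1-a).
\end{equation}
Here all marked covers cancel in pairs under the correspondence above, except for the cover between $S$ and $sS$, which produces the right sides. We need four more relations:
\begin{equation}\label{e:R2}
aBd=a(1-b),\qquad Bad=0,\qquad bAd=Abd,\qquad BAd=Ba.
\end{equation}

For the first, suppose that $s$ raises $S$, and that $sS\mk{j+1}T$ with $j\in T$. Then $s$ raises $T$, so $T=S$ by Lemma~\ref{l:lift}(b). This term occurs exactly when $j\in S$ and $j+1\notin S$. If $s$ does not raise $S$, both sides vanish on $[S]$.

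For the second, we show that
\begin{equation}\label{e:Ba}
Ba[U]=0\qquad\text{whenever $s$ does not raise $U$.}
\end{equation}
Suppose that $j\in U$ and $U\mk{j+1}T$. Then $j\in T$ by Lemma~\ref{l:adjacent}, so $s$ raises $T$. Hence $T=sU$, which is impossible because $j+1\in sU$.

For the third, suppose that $s$ lowers $U$, and that $U\mk{j}T$. Then $j+1\in U$ by Lemma~\ref{l:lift}(a), and $j+1\in T$ by Lemma~\ref{l:adjacent}. So both sides equal $Ad$.

For the fourth, both sides vanish on $[S]$ if $s$ does not raise $S$, by \eqref{e:Ba}. If $s$ raises $S$, then $b(1-a)[S]=0$, and \eqref{e:R1} gives
\[ BAd[S]=BdB[S]=dAB[S]+aB[S]. \]
The first term vanishes by Lemma~\ref{l:twostep}. If $S\mk{j+1}T$, then $j\in S$ by Lemma~\ref{l:lift}(a), and $j\in T$ by Lemma~\ref{l:adjacent}. So $aB[S]=Ba[S]$. This proves \eqref{e:R2}.

\medskip
{\bf The sum.} Let $y=y_j$ and $y'=y_{j+1}$, so that $\partial y=1$ and $\partial y'=-1$. By \eqref{e:leibniz}, on Schubert classes we have
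\begin{align*}
\partial(X_j+X_{j+1})&=d(A+B)+y'da+y\,db+a-b,\\
(X_j+X_{j+1})\partial&=(A+B)d+y'bd+y\,ad.
\end{align*}
These agree, because \eqref{e:R1} gives $(A+B)d-d(A+B)=a-b$.

\medskip
{\bf The product.} We have $X_{j+1}X_j=BA+y'bA+yBa+yy'ab$. So on Schubert classes,
\begin{align*}
\partial X_{j+1}X_j&=(dBA-bA+Ba)+y\,dbA+y'dBa+yy'dab,\\
X_{j+1}X_j\partial&=BAd+y\,Bad+y'bAd+yy'abd.
\end{align*}
We compare the four terms. Clearly $dab=abd$. By \eqref{e:R1} and \eqref{e:R2},
\begin{align*}
dbA&=a\,dA=aBd-a(1-b)=0=Bad,\\
dBa&=\bigl(Ad+b(1-a)\bigr)a=Abd=bAd.
\end{align*}
Finally, $ABd=AaBd=A(1-b)$, and so
\[ dBA=\bigl(Ad+b(1-a)\bigr)A=ABd-A(1-b)+bA=bA. \]
Thus $dBA-bA+Ba=Ba=BAd$, and the proof is complete.
\end{proof}

\section{Future work}\label{s:future}

The main case left open is $\tld D_n/D_n$. The proof of Theorem~\ref{t:B} replaces $\partial_0$ by $s_0$ in a reduced word. In type $\tld D$ one must also replace $\partial_n$ by $s_n$, and composing two strip operators does not achieve this.

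Our expansion of a type $B$ function passes through type $C$. It would be interesting to have a rule that expands $G^{(n)}_S$ in the functions $G^{(n+1)}_T$. The inclusions $SU(n)\subset Sp(n)\subset SU(2n)$ proposed in \cite{LSS} also still lack combinatorial rules.

In type $\tld A$, strong tableaux carry a spin statistic that refines the branching coefficients \cite{BMPS}. One may ask whether Theorem~\ref{t:branch} has such a refinement.

\begin{thebibliography}{99}

\bibitem{BNPSY} E.~Beazley, M.~Nichols, M.~H.~Park, X.~Shi and A.~Youcis, \emph{Bijective projections on parabolic quotients of affine Weyl groups}, J. Algebraic Combin. 41 (2015).

\bibitem{BJV} C.~Berg, B.~Jones and M.~Vazirani, \emph{A bijection on core partitions and a parabolic quotient of the affine symmetric group}, J. Combin. Theory Ser. A 116 (2009).

\bibitem{BS98} N.~Bergeron and F.~Sottile, \emph{Schubert polynomials, the Bruhat order, and the geometry of flag manifolds}, Duke Math. J. 95 (1998).

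\bibitem{BS02} N.~Bergeron and F.~Sottile, \emph{A Pieri-type formula for isotropic flag manifolds}, Trans. Amer. Math. Soc. 354 (2002).

\bibitem{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{BMPS} J.~Blasiak, J.~Morse, A.~Pun and D.~Summers, \emph{Catalan functions and $k$-Schur positivity}, J. Amer. Math. Soc. 32 (2019).

\bibitem{FG} Y.~Fang and X.~Gao, \emph{Type C transpositions and strong marked tableaux}, arXiv:2609.15178.

\bibitem{HJ} C.~R.~H.~Hanusa and B.~C.~Jones, \emph{Abacus models for parabolic quotients of affine Weyl groups}, J. Algebra 361 (2012); arXiv:1105.5333.

\bibitem{IIS} T.~Ikeda, S.~Iwao and M.~Shimozono, \emph{Equivariant homology of the symplectic affine Grassmannian and dual affine Schur $P$-functions}, arXiv:2511.20966.

\bibitem{KK} B.~Kostant and S.~Kumar, \emph{The nil Hecke ring and cohomology of $G/P$ for a Kac--Moody group $G$}, Adv. Math. 62 (1986).

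\bibitem{Lam08} T.~Lam, \emph{Schubert polynomials for the affine Grassmannian}, J. Amer. Math. Soc. 21 (2008).

\bibitem{Lam11} T.~Lam, \emph{Affine Schubert classes, Schur positivity, and combinatorial Hopf algebras}, Bull. Lond. Math. Soc. 43 (2011).

\bibitem{LLMS10} T.~Lam, L.~Lapointe, J.~Morse and M.~Shimozono, \emph{Affine insertion and Pieri rules for the affine Grassmannian}, Mem. Amer. Math. Soc. 208 (2010).

\bibitem{LLMS13} T.~Lam, L.~Lapointe, J.~Morse and M.~Shimozono, \emph{The poset of $k$-shapes and branching rules for $k$-Schur functions}, Mem. Amer. Math. Soc. 223 (2013).

\bibitem{LSS} T.~Lam, A.~Schilling and M.~Shimozono, \emph{Schubert polynomials for the affine Grassmannian of the symplectic group}, Math. Z. 264 (2010); arXiv:0710.2720.

\bibitem{LS10} T.~Lam and M.~Shimozono, \emph{Quantum cohomology of $G/P$ and homology of affine Grassmannian}, Acta Math. 204 (2010).

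\bibitem{Pon} S.~Pon, \emph{Affine Stanley symmetric functions for classical types}, J. Algebraic Combin. 36 (2012); arXiv:1111.3312.

\end{thebibliography}

\end{document}
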